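# Nonlinear causality and stability of relativistic fluid dynamics with shear viscosity

Claude

*Autonomous unpublished manuscript*

## Abstract

The quark-gluon plasma made in heavy ion collisions is usually evolved with Israel-Stewart equations, often at viscous stresses comparable to the pressure. Near equilibrium, one inequality decides whether these equations are causal, and it also ensures stability in moving frames. We extend both statements to the nonlinear equations in 3+1 dimensions, with shear and bulk viscosity, a conserved charge and the shear-vorticity coupling.

The exact causality conditions known for the general theory have to be tested over a continuum of directions, and they omit the vorticity. We replace them by finitely many explicit inequalities, which are necessary and sufficient. We then prove that the initial value problem is locally well posed in Sobolev spaces in the whole interior of the causal region, even where characteristic velocities cross. Conversely, outside a parameter set of measure zero, an acausal state has unbounded growth rates in some inertial frame.

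For the massless Boltzmann gas with the 14-moment coefficients, causality is equivalent to the single inequality $\Lambda_{\max}-6\Lambda_{\min}\le\frac75(\epsilon+P)$ for the eigenvalues of the shear stress.

## 1 Introduction

### 1.1 Causality and stability near equilibrium

The collective flow measured at RHIC and the LHC is described by relativistic dissipative fluid dynamics. Most simulations use the Israel-Stewart (IS) theory [1] or its completions from kinetic theory [2], in which the viscous stresses relax in a finite time.

A finite relaxation time alone does not make the theory causal [3,4]. Pu, Koide and Rischke [5] linearized the equations with shear viscosity around equilibrium and obtained the asymptotic causality condition

$$c_s^2+\frac{4\eta}{3\tau_\pi(\epsilon+P)}\le1 .\tag{1}$$

They found that a boosted fluid is stable when Eq. (1) holds, and that violating it produces an instability at large boosts. General versions of this connection were proved later [6].

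### 1.2 Fluids far from equilibrium

Away from equilibrium the characteristic velocities depend on the viscous stresses. The case of bulk viscosity alone was solved in Ref. [7]. For shear and bulk viscosity, Ref. [8] gave a set of necessary conditions and a different set of sufficient ones. Realistic simulations contain many cells that violate the former, and many that neither set decides [9].

The closest work to ours is that of Cordeiro et al. [10,11]. Their conditions are necessary and sufficient, but they involve the coefficients and discriminant of a cubic and must hold for every direction of propagation. Ref. [11] removes the angles for a subclass of Maxwell-Cattaneo type. It also proves local well-posedness, including the coupling to gravity, under additional algebraic hypotheses. In the version announced in Ref. [10] these include a positive discriminant in every direction, which fails whenever two eigenvalues of the shear stress coincide. The shear-vorticity coupling is left for future work in Refs. [8,11].

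Exact conditions for a truncated form of anisotropic hydrodynamics are given in Ref. [12]. Instabilities caused by nonlinear acausality were studied for bulk viscosity in Ref. [13].

In this paper we remove the angles in general, remove the additional hypotheses in the interior of the causal region, and include the vorticity. The equations are set up in Sec. 2 and the causality conditions are derived in Sec. 3. Crossing modes are treated in Sec. 4, and well-posedness and stability in Sec. 5. Examples follow in Sec. 6.

## 2 Second order theory

### 2.1 Equations of motion

We work in flat space with signature $(-,+,+,+)$ and use the Landau frame, without charge diffusion. The conserved currents are

$$T^{\mu\nu}=\epsilon u^\mu u^\nu+(P+\Pi)\Delta^{\mu\nu}+\pi^{\mu\nu},\qquad j^\mu=n_Bu^\mu,$$

with $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$ and $P=P(\epsilon,n_B)$. The viscous stresses obey

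$$\begin{aligned}
\tau_\Pi D\Pi+\Pi&=-(\zeta+\delta_{\Pi\Pi}\Pi)\theta-\lambda_{\Pi\pi}\pi^{\mu\nu}\sigma_{\mu\nu},\\
\tau_\pi D\pi^{\langle\mu\nu\rangle}+\pi^{\mu\nu}&=-(2\eta+\lambda_{\pi\Pi}\Pi)\sigma^{\mu\nu}-\delta_{\pi\pi}\pi^{\mu\nu}\theta-\tau_{\pi\pi}\pi_\lambda^{\langle\mu}\sigma^{\nu\rangle\lambda}+2\kappa\tau_\pi\pi_\lambda^{\langle\mu}\omega^{\nu\rangle\lambda}.
\end{aligned}\tag{2}$$

Here $D=u\cdot\partial$, $\nabla^\mu=\Delta^{\mu\nu}\partial_\nu$, $\theta=\nabla\cdot u$, $\sigma^{\mu\nu}=\nabla^{\langle\mu}u^{\nu\rangle}$ and $\omega^{\mu\nu}=\frac12(\nabla^\mu u^\nu-\nabla^\nu u^\mu)$. Angular brackets denote the symmetric traceless part orthogonal to $u^\mu$. Kinetic theory gives $\kappa=1$ [2], while Refs. [8,10,11] take $\kappa=0$.

All coefficients may be smooth scalar functions of the state, including $\Pi$ and $\pi^{\mu\nu}$. Smooth terms without derivatives that vanish in equilibrium may be added to Eq. (2).

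In the local rest frame $\pi$ is a traceless symmetric $3\times3$ matrix with eigenvalues $\Lambda_1\le\Lambda_2\le\Lambda_3$. We write

$$\rho=\epsilon+P+\Pi,\qquad R=\rho+\pi,\qquad R_a=\rho+\Lambda_a .$$

Throughout we assume $\tau_\pi,\tau_\Pi>0$ and $R_a>0$, as in Ref. [8]. The other coefficients may have either sign.

### 2.2 Characteristic velocities

We use the eleven independent fields $U$, so no constraints have to be propagated. Appendix A shows that the equations take the form $\mathcal L^\mu(U)J(U)\partial_\mu U=\mathcal F(U)$, where $J$ is invertible and

$$\mathcal L(\xi)\equiv\mathcal L^\mu\xi_\mu=\begin{pmatrix}\Omega\,1_8&\Gamma(k)\\ \Theta(k)&\Omega\,1_3\end{pmatrix}.\tag{3}$$

Here $\Omega=u\cdot\xi$, $k$ is the spatial part of $\xi$ in the local rest frame, and $\Gamma,\Theta$ are linear in $k$. For a unit vector $n$ one finds $\Theta(n)\Gamma(n)=K(n)\equiv R^{-1}M(n)$, with

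$$M(n)=(G+Eq)\,1+z_0\pi+A\,nn^T+B\,\pi nn^T+C\,nn^T\pi,\qquad q=n\cdot\pi n .\tag{4}$$

The coefficients are

$$\begin{aligned}
G&=\frac{2\eta+\lambda_{\pi\Pi}\Pi}{2\tau_\pi},&
A&=\frac G3+\frac{\zeta+\delta_{\Pi\Pi}\Pi}{\tau_\Pi}+\rho P_\epsilon+n_BP_n,\\
E&=\frac{\tau_{\pi\pi}}{4\tau_\pi}+\frac\kappa2,&
B&=\frac{\delta_{\pi\pi}}{\tau_\pi}-\frac{\tau_{\pi\pi}}{12\tau_\pi}+\frac\kappa2,\\
z_0&=\frac{\tau_{\pi\pi}}{4\tau_\pi}-\frac\kappa2,&
C&=P_\epsilon+\frac{\lambda_{\Pi\pi}}{\tau_\Pi}-\frac{\tau_{\pi\pi}}{12\tau_\pi}-\frac\kappa2,
\end{aligned}\tag{5}$$

where $P_\epsilon$ and $P_n$ are the partial derivatives of $P$. From Eq. (3),

$$\det\mathcal L(\xi)=\Omega^5\det\left[\Omega^2-|k|^2K(k/|k|)\right].\tag{6}$$

The eigenvalues $z$ of $K(n)$ are therefore the squared characteristic velocities.

As in Ref. [8], a state is called **causal** if these eigenvalues are real and lie in $[0,1]$ for every $n$. We call it **strictly causal** if it stays causal under all sufficiently small changes of the values of $\pi,\eta,\zeta,\delta_{\pi\pi},\lambda_{\Pi\pi},\tau_{\pi\pi}$. By Eq. (5), this means small independent changes of $\pi,G,A,B,C$ and $E+z_0$.

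## 3 Causality in the rest frame of the fluid

In this section we first solve the problem for waves in a principal plane of $\pi$. We then show that the characteristic polynomial in any other direction is an average of two such cases.

We use the principal axes of $\pi$ and set $x_a=n_a^2$. We define

$$N_{ab}=A+B\Lambda_a+C\Lambda_b,\qquad
c_{ab}=\frac{G+z_0\Lambda_a+E\Lambda_b+\delta_{ab}N_{aa}}{R_a},\qquad
m_{ab}=\frac{N_{ab}N_{ba}}{R_aR_b}.\tag{7}$$

Then $K_{aa}=\sum_bc_{ab}x_b$, and $K_{ab}=n_an_bN_{ab}/R_a$ for $a\ne b$. Repeated indices $a,b,c$ are not summed, and when all three appear they are distinct.

### 3.1 Propagation in a principal plane

Along the axis $b$ the matrix $K$ is diagonal with entries $c_{ab}$. Causality along the axes is thus equivalent to

$$0\le c_{ab}\le1\qquad(a,b=1,2,3).\tag{I}$$

For $\kappa=0$ these are among the necessary conditions of Ref. [8].

In the plane $x_c=0$ the eigenvalues are

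$$K_{cc},\qquad \tfrac12\Big[K_{aa}+K_{bb}\pm\sqrt{(K_{aa}-K_{bb})^2+4m_{ab}x_ax_b}\,\Big].\tag{8}$$

Under (I), all diagonal elements of $K$ lie in $[0,1]$. The last two eigenvalues then lie in $[0,1]$ if and only if the three expressions

$$(K_{aa}-K_{bb})^2+4m_{ab}x_ax_b,\qquad K_{aa}K_{bb}-m_{ab}x_ax_b,\qquad(1-K_{aa})(1-K_{bb})-m_{ab}x_ax_b$$

are non-negative. Since $1=x_a+x_b$, each is a quadratic form $g_1x_a^2+g_2x_ax_b+g_3x_b^2$ with $g_1,g_3\ge0$. Such a form is non-negative for all $x_a,x_b\ge0$ exactly when $g_2\ge-2\sqrt{g_1g_3}$. For each pair $a<b$ we obtain

$$\begin{aligned}
m_{ab}&\ge\min\{0,\,(c_{aa}-c_{ba})(c_{bb}-c_{ab})\},&&\text{(IIa)}\\
m_{ab}&\le\big(\sqrt{c_{aa}c_{bb}}+\sqrt{c_{ab}c_{ba}}\,\big)^2,&&\text{(IIb)}\\
m_{ab}&\le\big(\sqrt{(1-c_{aa})(1-c_{bb})}+\sqrt{(1-c_{ab})(1-c_{ba})}\,\big)^2.&&\text{(IIc)}
\end{aligned}$$

Inequalities of the form (IIb) are familiar from plane elasticity [14].

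If two eigenvalues of $\pi$ coincide, a rotation about the symmetry axis brings any $n$ into a principal plane, and nothing more is needed. In the next two subsections we assume $\Lambda_1<\Lambda_2<\Lambda_3$.

### 3.2 Propagation in a general direction

We introduce

$$\begin{gathered}
\alpha=G-z_0\rho+Eq,\qquad\beta=z_0-z,\qquad d_a=\alpha+\beta R_a,\qquad h=\alpha+\beta(\rho+q),\\
L=A+(B+C)q,\qquad z_B=z_0+B,\qquad z_C=z_0+C .
\end{gathered}$$

Then $(M-zR)_{ab}=d_a\delta_{ab}+n_an_bN_{ab}$. The second matrix has rank at most two, and $N_{aa}N_{bb}-N_{ab}N_{ba}=-BC(\Lambda_a-\Lambda_b)^2$. Hence $F(z;x)\equiv\det(M-zR)$ satisfies

$$\frac{F}{d_1d_2d_3}=1+\sum_a\frac{x_aN_{aa}}{d_a}-BC\sum_{a<b}\frac{x_ax_b(\Lambda_a-\Lambda_b)^2}{d_ad_b}.\tag{9}$$

For $\kappa=0$ this agrees with the cubic factor found in Ref. [8].

Both sums can be expressed through $Z=\sum_ax_a/d_a$. Using $\beta(\Lambda_a-q)=d_a-h$ and $h=\sum_ax_ad_a$, we have

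$$\beta\sum_a\frac{x_aN_{aa}}{d_a}=\beta LZ+(B+C)(1-hZ),\qquad
\beta^2\sum_{a<b}\frac{x_ax_b(\Lambda_a-\Lambda_b)^2}{d_ad_b}=hZ-1 .$$

Equation (9) becomes the polynomial identity

$$\begin{aligned}
\beta^2F&=(z_B-z)(z_C-z)\,d_1d_2d_3+Q\,(x_1d_2d_3+x_2d_1d_3+x_3d_1d_2),\\
Q&=\beta^2L-h\,[(B+C)\beta+BC].
\end{aligned}\tag{10}$$

The quantities $d_a$ and $Q$ depend on the direction only through $q$. Therefore **at fixed $q$ the characteristic polynomial is affine in $x$.**

For $\Lambda_1<q<\Lambda_3$, the allowed $x$ with given $q$ form a segment parallel to the vector $\delta x_a=1/[(\Lambda_a-\Lambda_b)(\Lambda_a-\Lambda_c)]$. Since $\sum_a\delta x_a/d_a=\beta^2/(d_1d_2d_3)$,

$$F(z;x+r\,\delta x)=F(z;x)+rQ(z).\tag{11}$$

One end $x^+$ of the segment lies in the plane $(a,b)=(1,3)$. The other end $x^-$ lies in the plane $(1,2)$ for $q\le\Lambda_2$, and in the plane $(2,3)$ for $q\ge\Lambda_2$. In each case

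$$x_a=\frac{\Lambda_b-q}{\Lambda_b-\Lambda_a},\qquad x_b=1-x_a .\tag{12}$$

Assume (I) and (II). The polynomials $F_\pm=F(z;x^\pm)$ then have roots $z_1^\pm\le z_2^\pm\le z_3^\pm$ in $[0,1]$, given by Eqs. (8) and (12). The polynomials on the segment are the convex combinations of $F_+$ and $F_-$. They have no real roots outside $[0,1]$, because $F_+$ and $F_-$ have the same sign there. Only non-real roots remain to be excluded.

We use the following theorem [15]. Take two real-rooted polynomials with the same degree and leading coefficient. All their convex combinations are real-rooted if and only if their ordered roots satisfy

$$z_j^+\le z_{j+1}^-\quad\text{and}\quad z_j^-\le z_{j+1}^+\qquad\text{for all }j.\tag{13}$$

### 3.3 Reduction to finitely many directions

The order of the roots can change with $q$ only when $F_+$ and $F_-$ share a root. This is controlled by six affine functions of $q$:

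$$\begin{gathered}
f_0=\alpha,\qquad f_B=\alpha+A-B\rho+Cq,\qquad f_C=\alpha+A-C\rho+Bq,\\
f_a=N_{aa}\alpha+BC\,R_a(q-\Lambda_a)\qquad(a=1,2,3).
\end{gathered}\tag{14}$$

Let $I\subset(\Lambda_1,\Lambda_3)$ be an open interval on which each of them vanishes either identically or nowhere. We show that Eq. (13) holds for all $q\in I$ or for none.

If $B=C$, then $M$ is symmetric and all roots are always real. So we take $B\ne C$.

**The case $\alpha\ne0$ on $I$.** Let $y_a=z_0+\alpha/R_a$ be the zero of $d_a$. The $y_a$ differ from each other and from $z_0$. Substitution gives

$$Q(z_B)=B^2f_B,\qquad Q(z_C)=C^2f_C,\qquad Q(y_a)=\frac{\alpha f_a}{R_a^2},\qquad Q(z_0)=-BC\alpha .\tag{15}$$

By Eq. (11), the common roots of $F_\pm$ are those of $F$ and $Q$. By Eq. (10), a number $z\ne z_0$ is such a root exactly when $Q(z)=0$ and $z\in\{z_B,z_C,y_1,y_2,y_3\}$. The number $z_0$ can be a common root only if $BC=0$. For $B=0$ we have $z_0=z_B$ and $F(z_0)=\alpha^2f_B$, and similarly for $C=0$.

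The common roots are therefore $z_B$ if $f_B=0$, $z_C$ if $f_C=0$, and $y_a$ if $f_a=0$. This list of affine functions of $q$ is the same throughout $I$. There are three possibilities.

1. *The list is empty.* Then no difference $z_i^+-z_j^-$ vanishes in $I$. By continuity, the truth of Eq. (13) does not depend on $q$.

2. *The list contains two different functions.* Except for at most one $q$, every cubic on the segment has two distinct real roots, and hence only real roots. Continuity covers the exceptional $q$.

3. *The list contains exactly one function $z_*(q)$.* We divide $F_\pm$ by $z-z_*$ and apply the first argument to the quotients, which have no common root, as we now check.

Suppose that the quotients had a common root at some $q$. Then $(z-z_*)^2$ would divide $F$ and $Q$, and by Eq. (10) also $(z_B-z)(z_C-z)d_1d_2d_3$. Up to exchanging $B$ and $C$, this requires $z_*=y_a=z_B$ at this $q$, so $B\neq0$. Equation (15) gives $f_a=f_B=0$ there, and hence throughout $I$. Both $y_a$ and $z_B$ are then on the list, so $y_a\equiv z_B$ and $E=0$. The slope $E+C$ of $f_B$ vanishes, so $C=0$. Now $Q=\beta(\beta L-Bh)$ has a simple zero at $z_0$ and degree at most two. It cannot have a double zero at $z_*\ne z_0$, which is a contradiction.

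**The case $\alpha\equiv0$.** Here $F=\beta\tilde F$ and $Q=\beta\tilde Q$, and Eq. (10) reads

$$\tilde F=\det R\,\Big[(z_B-z)(z_C-z)+\tilde Q\sum_a\frac{x_a}{R_a}\Big],\qquad \tilde Q(z_B)=-Bf_B,\quad\tilde Q(z_C)=-Cf_C .$$

The quadratics $\tilde F_\pm$ thus share a root for all $q\in I$ or for none. If they do, all roots on the segment are real. If they do not, the order of their roots is constant in $I$. This completes the argument.

### 3.4 Causality conditions

Having only real roots is a closed condition, so the finitely many values of $q$ between the intervals need no separate test. We have proved the following.

**Result 1.** *A state is causal if and only if it satisfies* (I), (II) *and, when the $\Lambda_a$ are distinct, the following condition.*

(III) *Cut $(\Lambda_1,\Lambda_3)$ at the zeros of those functions in Eq. (14) that do not vanish identically. At the midpoint of each resulting interval, of which there are at most seven, the roots given by Eqs. (8) and (12) obey Eq. (13) for $j=1,2$.*

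### 3.5 Non-negative couplings

In applications one often has $N_{ab}\ge0$ for all $a,b$. We show that all roots are then real.

By continuity we may assume $N_{ab}>0$ and $n_a>0$. The off-diagonal elements of $K$ are then positive. By the Perron-Frobenius theorem, $K$ has a real eigenvalue

$$z'\ge\max_aK_{aa}>\max_a\,(z_0+\alpha/R_a).$$

If the other two eigenvalues were not real, $\chi(z)=\det(z-K)$ would be negative for all $z<z'$. It is enough to find a point below $z'$ where $\chi\ge0$.

Choose orthonormal vectors $w_1,w_2\perp n$ with $w_1\cdot Rw_2=0$. Put

$$r_i=w_i\cdot Rw_i,\qquad s_i=w_i\cdot\pi n,\qquad\mu_i=z_0+\frac{\alpha}{r_i},\qquad z_L=\frac{n\cdot Mn}{\rho+q}.$$

Since $r_i\in[R_1,R_3]$, we can order them so that $\mu_1\le\mu_2<z'$. Evaluating the determinant in the basis $(n,w_1,w_2)$ shows that $\chi$ is a positive multiple of

$$(\rho+q)(z-z_L)(z-\mu_1)(z-\mu_2)+(z-z_B)(z-z_C)\Big[\frac{s_1^2}{r_1}(\mu_2-z)+\frac{s_2^2}{r_2}(\mu_1-z)\Big].$$

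Transposing $M$ exchanges $B$ and $C$, so we may take $z_C\le z_B$. If $\mu_1\notin(z_C,z_B)$, then $\chi(\mu_1)\ge0$. If $\mu_2\in[z_C,z_B]$, then $\chi(\mu_2)\ge0$. Otherwise $\mu_1<z_B<\mu_2$, so $\alpha>Br_2$ and

$$(\rho+q)(z_L-z_B)=f_B>A+B(r_2-\rho)+Cq\ge0 .$$

The last step holds because $r_2-\rho$ and $q$ lie in $[\Lambda_1,\Lambda_3]$. It follows that $\chi(z_B)>0$. In every case the roots are real, so (IIa) and (III) hold automatically.

**Result 2.** *If $N_{ab}\ge0$ for all $a,b$, a state is causal if and only if it satisfies* (I), (IIb) *and* (IIc). *If all these inequalities, including $N_{ab}\geq0$, are strict, the state is strictly causal.*

## 4 Crossing of modes

Real velocities do not by themselves give a well-posed problem. The standard existence theory also needs a symmetrizer, that is, a positive matrix $S$ with $SK$ symmetric, which is smooth in the state and the direction. The difficulty lies at the directions where velocities cross. In this section we construct $S$ near every direction for every strictly causal state.

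We first note that such a state has $0<z<1$. Indeed, for a given $n$, shift $E$ and $z_0$ by $\varepsilon$ and $G$ by $\varepsilon(\rho-q)$. This replaces $K(n)$ by $K(n)+\varepsilon$, and $\varepsilon$ may have either sign.

### 4.1 Normal form

Fix $n$ and write $R_n=\rho+q$, $A'=A-(B+C)\rho$ and $\gamma=(\alpha+A')/R_n$. Then

$$M=\alpha+z_0R+A'nn^T+B\,Rnn^T+C\,nn^TR .$$

Take a basis $e_0=n/\sqrt{R_n},\,e_1,\,e_2$ that is orthonormal with respect to $R$, and let $b_i=\sqrt{R_n}\;n\cdot e_i$. The matrix elements of $K$ in this basis are $e_i\cdot Me_j$, so

$$K=\begin{pmatrix}z_L&X\,b^T\\ Y\,b&T\end{pmatrix},\qquad X=\gamma+B,\quad Y=\gamma+C,\quad z_L=z_0-\gamma+X+Y .\tag{16}$$

The $2\times2$ block $T_{ij}=\alpha\,e_i\cdot e_j+z_0\delta_{ij}+A'b_ib_j/R_n$ is symmetric, and

$$\frac{\chi(z)}{\det(z-T)}=g(z)-z_L,\qquad g(z)=z-XY\,b\cdot(z-T)^{-1}b .\tag{17}$$

Changing $B$ and $C$ at fixed $A'$ moves $X$ and $Y$ freely, and leaves $T$, $b$ and $\gamma$ unchanged.

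If $XY>0$, then $S=\mathrm{diag}(Y/X,1,1)$ is a symmetrizer. It remains to treat $XY\le0$.

### 4.2 An isolated mode

We claim that for a strictly causal state with $XY\le0$, $\chi$ has a simple root $z_\sharp$ with

$$\frac{\det(z_\sharp-T)}{\chi'(z_\sharp)}\ge1 .\tag{18}$$

Consider first the generic case in which $XY<0$, $\alpha\ne0$, and no eigenvector of $\pi$ is orthogonal to $n$. Then no eigenvector of $T$ is orthogonal to $b$. Such a vector would give an eigenvector $w$ of $K$ with $n\cdot w=n\cdot Rw=0$. It would obey $\alpha w=(z-z_0)Rw$, and so would be an eigenvector of $\pi$ orthogonal to $n$.

It follows that $T$ has eigenvalues $T_1<T_2$, that $g$ has a pole with positive residue at each, and that $g'<1$ on the real axis. The roots of $\chi$ are the solutions of $g(z)=z_L$.

Now shift $X+Y$ by $\tau$ at fixed $XY$. Since $X$ and $Y$ have opposite signs, each changes by at most $|\tau|$. Strict causality gives a number $\tau_0>0$ such that $g(z)=z_L+\tau$ has three real solutions for $|\tau|<\tau_0$. They are simple, because a multiple solution would produce non-real ones under a small change of $\tau$ of suitable sign.

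The function $g$ tends to $-\infty$ at both ends of $(-\infty,T_1)$, and to $+\infty$ at both ends of $(T_2,\infty)$. On $(T_1,T_2)$ it runs from $+\infty$ to $-\infty$. Thus $g'>0$ at exactly one of the three solutions, which we call $z_\sharp$, and $g'<0$ at the other two.

Since $dz/d\tau=1/g'$, the root $z_\sharp$ moves to the right at a rate larger than one, and the other two move to the left. They do not meet for $|\tau|<\tau_0$. At $\tau=0$ the distance from $z_\sharp$ to each of the others is therefore at least $\tau_0$. Equation (18) holds because its left side equals $1/g'(z_\sharp)$.

Any strictly causal state with $XY\le0$ is a limit of generic ones: we perturb first $\pi$ and $G$, and then $B$ and $C$. The same $\tau_0$ serves for all sufficiently small perturbations. Both the gap and Eq. (18) survive in the limit, which proves the claim.

### 4.3 Symmetrizer

The simple root $z_\sharp$ is analytic in $n$, $\rho$, $\pi$ and the coefficients (5) near the given values. By Eq. (18) it is not an eigenvalue of $T$. We define $v=(z_\sharp-T)^{-1}b$. Equations (17) and (18) give

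$$1+XY|v|^2=g'(z_\sharp)>0\tag{19}$$

in a full neighbourhood, whatever the sign of $XY$ there.

The row $(1,Xv^T)$ is a left eigenvector of $K$ for $z_\sharp$. Hence the plane $w_0=-Xv\cdot w_\perp$ is invariant, and it is complementary to the eigenline of $z_\sharp$. On this plane $K$ acts on $w_\perp$ as $T-XYbv^T$. Using $Tv=z_\sharp v-b$, we find

$$(1+XYvv^T)(T-XYbv^T)=T-XY(bv^T+vb^T)+XY(z_\sharp-XY\,v\cdot b)\,vv^T .$$

The right side is symmetric, and $1+XYvv^T$ is positive by Eq. (19). We use this matrix as the inner product on the plane. We declare the eigenvector $(1,Yv)$ to be a unit vector orthogonal to the plane. Then $K$ is self-adjoint, and we have a positive analytic symmetrizer $S$ near the given state and direction.

In particular, the roots stay real nearby. Since the sphere of directions is compact, strict causality is an open condition on the state.

The symmetrizer extends to all eleven fields. Evaluate $\Gamma$, $\Theta$, $K$ and $S$ at $n=k/|k|$ in Cartesian components. Let $W=1-\Gamma K^{-1}\Theta$, so that $W\Gamma=0$, and put

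$$\mathcal S=\mathrm{diag}\big(\Theta^TSK^{-1}\Theta+W^TW,\ S\big).$$

This matrix is positive, because $SK^{-1}$ is symmetric and positive, and $\Theta\phi=W\phi=0$ implies $\phi=0$. Moreover,

$$\mathcal H(\xi)\equiv\mathcal S\mathcal L(\xi)=\Omega\,\mathcal S+|k|\begin{pmatrix}0&\Theta^TS\\ S\Theta&0\end{pmatrix}\tag{20}$$

is symmetric.

## 5 Stability in a moving frame

We now pass to an arbitrary inertial frame, with time covector $\nu=dt$. Up to conjugation by $J$, a spatial wave vector $\xi$ is governed by the matrix $\mathcal G(\xi)=\mathcal L(\nu)^{-1}\mathcal L(\xi)$.

A state out of equilibrium is not stationary. We therefore freeze the coefficients and consider plane waves with amplitude $a$,

$$\partial_t a=[-i\mathcal G(\xi)+\mathcal B]\,a,\tag{21}$$

where the constant matrix $\mathcal B$ collects all lower order terms. The state is called *stable at short wavelengths* if the growth rates in Eq. (21) are bounded uniformly in $\xi$.

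### 5.1 Causal states

That symmetrizers survive a change of time direction is a general result of Métivier [17]. We give a short derivation for the analytic case needed here.

We use three facts about a homogeneous polynomial that is hyperbolic in some direction [16]. Its hyperbolicity cone is convex. It is hyperbolic in every direction of this cone. Its order of vanishing at a real point is the same along every such direction.

For a strictly causal state, the polynomial (6) is hyperbolic in the direction $\nu_0=(\Omega=1,k=0)$. Its cone contains all covectors with $\Omega>|k|$, and in particular $\nu$. Thus $\mathcal L(\nu)$ is invertible and $\mathcal G$ has real eigenvalues.

Fix a spatial $\xi_0\ne0$ and an eigenvalue $\lambda_0$ of $\mathcal G(\xi_0)$. Let $\xi_*=\xi_0-\lambda_0\nu$, and let $\mathcal V=\ker\mathcal L(\xi_*)$ have dimension $l$. The covector $\xi_*$ is nonzero and characteristic, so it has $k\ne0$, and Eq. (20) applies near it.

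By Eq. (20), $\mathcal L(\xi_*)$ is diagonalizable. Hence $\det\mathcal L$ vanishes at $\xi_*$ to order $l$ along $\nu_0$, and therefore along every $\nu'$ in the cone. Taking $\nu'=\nu$ shows that $\mathcal G(\xi_0)$ is diagonalizable.

The derivative of $\mathcal H$ along $\nu'$, restricted to $\mathcal V$, is the symmetric form $H_{\nu'}(a,a')=a\cdot\mathcal S\mathcal L(\nu')a'$. We have

$$\det\mathcal H(\xi_*+\varepsilon\nu')=c\,\varepsilon^l\det H_{\nu'}+O(\varepsilon^{l+1}),\qquad c\ne0 .$$

So $H_{\nu'}$ is non-degenerate throughout the cone. It is positive at $\nu_0$, and therefore also at $\nu$.

For nearby states and nearby $\xi$, define

$$\Sigma_{\lambda_0}=-\frac1{2\pi i}\oint\mathcal H(\xi-\lambda\nu)^{-1}\,d\lambda ,$$

where the contour is a small circle around $\lambda_0$ and $\mathcal S$ is continued analytically. This matrix is real, symmetric and smooth. The product $(\mathcal G-\lambda)\mathcal H^{-1}=\mathcal L(\nu)^{-1}\mathcal S^{-1}$ is holomorphic inside the circle. Hence $\mathcal G\Sigma_{\lambda_0}$ equals the same integral with an extra factor $\lambda$, and is symmetric as well.

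At the base point, $\Sigma_{\lambda_0}$ equals $H_\nu^{-1}$ on $\mathcal V$ and vanishes on $\mathcal V^\perp$. The eigenspaces of $\mathcal G(\xi_0)$ span $\mathbb R^{11}$, so $\Sigma=\sum_{\lambda_0}\Sigma_{\lambda_0}$ is positive there and nearby. Then $\Sigma^{-1}$ is a local symmetrizer of $\mathcal G$. A partition of unity gives one that is smooth for all strictly causal $U$ and all $|\xi|=1$.

Used as an energy, this symmetrizer bounds the growth rates in Eq. (21) uniformly in $\xi$. It also allows us to apply the standard existence theorem [18]. That theorem concerns a smooth quasilinear first order system in three space dimensions, with a positive symmetrizer that is smooth in $(U,\xi/|\xi|)$ on an open set of states. It gives a unique local solution for data that take values in a compact subset of that set and differ from a constant solution by an element of $H^s$, $s>5/2$. We obtain the following.

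**Result 3.** *A strictly causal state is stable at short wavelengths in every inertial frame. Moreover, let $\bar U$ be a constant, strictly causal equilibrium state. In any inertial frame, let the initial data $U_0\in\bar U+H^s(\mathbb R^3)$, $s>5/2$, be strictly causal at every point. Then for some $t_0>0$ the conservation laws and Eq. (2) have a unique solution with*

$$U-\bar U\in C([0,t_0];H^s)\cap C^1([0,t_0];H^{s-1}),$$

*and this solution is strictly causal.*

The usual $L^2$ estimate for the difference of two solutions, with interpolation, gives continuous dependence of the solution in $H^{s'}$ for every $s'<s$.

### 5.2 Acausal states

Suppose that $\mathcal G(\xi)$ has a non-real eigenvalue for some real $\xi$. Since $\mathcal G$ is real, it also has the conjugate one. Scaling $\xi$ up then gives growth rates proportional to $|\xi|$, for any $\mathcal B$. By Eq. (6), this happens in the rest frame if some $z$ is negative or non-real.

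Next let all $z$ be positive in all directions, and let the largest root obey $z_3(n)>1$ for some $n$. Choose $\nu\propto(\Omega=1,\,k=Vn)$ with $z_3^{-1/2}<V<1$ and $V^2z_j(n)\ne1$ for all $j$. For a unit vector $k$, evaluate the second factor of Eq. (6) at $(0,k)+\lambda(1,Vn)$. This is a polynomial of degree six in $\lambda$. Its leading coefficient does not depend on $k$, and it does not vanish at $\lambda=0$.

Assume that its roots are real for every $k$. The number of positive roots is then constant on the sphere. Reversing $k$ reverses all roots, so this number is three. For $k=n$, however, the roots are

$$\lambda=\frac{v}{1-vV},\qquad v=\pm\sqrt{z_j(n)},$$

and they are positive only for $0<v<1/V$. At most two are positive, which is a contradiction. Some $k$ therefore gives a non-real root. Subtracting a real multiple of $\nu$ from $(0,k)$ yields a spatial $\xi$ for which $\mathcal G(\xi)$ has a non-real eigenvalue.

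**Result 4.** *If some squared velocity is negative or non-real, the growth rates are unbounded in the rest frame. If all are positive and $z_3(n)>1$, they are unbounded in every non-characteristic frame moving along $n$ with speed $V>z_3(n)^{-1/2}$.*

This extends the threshold found for bulk viscosity in Ref. [13] to anisotropic states.

Results 3 and 4 leave out two kinds of states: those that are causal but not strictly causal, and acausal ones whose roots are all non-negative with one equal to zero. In the space of values of $\rho$, $\pi$ and the coefficients (5), both sets are semialgebraic and have empty interior. For the second set this follows from the shift $K\to K+\varepsilon$ of Sec. 4. Both therefore have measure zero. Outside them, **causality is equivalent to short-wavelength stability in all frames.**

## 6 Examples

### 6.1 Equilibrium

For $\pi=0$ we have $N_{ab}=A$, $c_{aa}=(G+A)/\rho$, and $c_{ab}=G/\rho$ for $a\ne b$. For $G,A\ge0$, Result 2 reduces to $G+A\le\rho$. Without bulk viscosity this is Eq. (1).

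### 6.2 Massless Boltzmann gas

In the 14-moment approximation [2] there is no bulk pressure, and

$$P=\frac\epsilon3,\qquad\frac\eta{\tau_\pi}=\frac\rho5,\qquad\delta_{\pi\pi}=\frac43\tau_\pi,\qquad\tau_{\pi\pi}=\frac{10}7\tau_\pi .$$

We set $p_a=1+25\Lambda_a/(7\rho)$, so that $p_1+p_2+p_3=3$, and we measure stresses in units of $\rho/25$. Then $R_a=18+7p_a$ and $R_ac_{aa}=15p_a$. The diagonal part of (I) is $0\le p_a\le9/4$. For a pair $a\ne b$ we write $p_\pm=p_a\pm p_b$.

**With the vorticity term ($\kappa=1$).** Equation (7) gives

$$R_ac_{ab}=6p_b-p_a\quad(a\ne b),\qquad N_{ab}=12p_a-2p_b .$$

Condition (I) requires $p_3\le6p_1$. This inequality implies $p_1>0$, $p_3\le9/4$, the rest of (I), and $N_{ab}\ge0$.

Since $m_{ab}=4c_{ab}c_{ba}$, condition (IIb) reads $25p_ap_b-6p_-^2\le225p_ap_b$, which holds strictly. Condition (IIc) also holds strictly, because $p_+\le3$ gives

$$N_{ab}N_{ba}=25p_+^2-49p_-^2<(18+p_+)^2-49p_-^2=R_aR_b(1-c_{ab})(1-c_{ba}).\tag{22}$$

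By Result 2, the gas is causal if and only if

$$\boxed{\ \Lambda_3-6\Lambda_1\le\tfrac75\,(\epsilon+P).\ }\tag{23}$$

Result 3 applies wherever this inequality is strict.

**Without the vorticity term ($\kappa=0$).** Now $R_ac_{ab}=\frac52p_+$ for $a\neq b$, and $N_{ab}=\frac12(17p_a+3p_b)$. The bounds $0\le p_a\le9/4$ imply all of (I), as well as $N_{ab}\ge0$. Equation (22) holds with $49$ replaced by $49/4$, so (IIc) is satisfied. Condition (IIb) factorizes as

$$\big(13p_+-176\sqrt{p_ap_b}\,\big)\big(p_++2\sqrt{p_ap_b}\,\big)\le0,$$

and it is most restrictive for the pair $(1,3)$. The exact causal region is

$$p_1>0,\qquad p_3\le\tfrac94,\qquad13\,(p_1+p_3)\le176\sqrt{p_1p_3}.\tag{24}$$

Result 3 again applies when the inequalities are strict.

In a Bjorken expansion $\Lambda_2=\Lambda_3=-\Lambda_1/2$. Equation (24) then allows $|\Lambda_1|/\rho$ up to about $0.278$, whereas Eq. (23) allows only $14/65\approx0.215$. The vorticity term thus matters even in an irrotational background, since the perturbations carry vorticity.

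### 6.3 Failure away from the principal planes

Condition (III) cannot be dropped from Result 1. Take

$$\rho=3,\quad\Lambda=(-1,0,1),\quad G=1,\quad A=\tfrac15,\quad B=\tfrac12,\quad C=\tfrac3{10},\quad E=z_0=0 .$$

Then $c_{aa}=(\frac15,\frac25,\frac12)$, $c_{ab}=1/R_a$ for $a\ne b$, and $(m_{12},m_{13},m_{23})=(\frac1{200},0,\frac7{240})$. Conditions (I) and (II) hold. For $x=(\frac38,\frac14,\frac38)$, with $y=z-\frac25$, one finds

$$\chi=y^3+\frac{19}{160}y^2+\frac3{3200}y+\frac1{16000}.$$

A real-rooted cubic $y^3+a_2y^2+a_1y+a_0$ obeys Newton's inequality $a_1^2\ge3a_0a_2$, and this one does not. The state is causal in all three principal planes, but it has complex velocities in an oblique direction.

## 7 Discussion

We have extended the asymptotic causality condition of Ref. [5], and its connection with stability, to the nonlinear IS equations with shear stress, bulk pressure and the shear-vorticity coupling. The identity (10) reduces the sphere of directions to finitely many inequalities, which can be evaluated in each cell of a simulation from the eigenvalues of $\pi^{\mu\nu}$. In the interior of the causal region, the mode that could spoil the energy estimate stays separated from the others. For this reason strict causality alone gives local well-posedness.

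Several questions are not addressed. Well-posedness on the boundary of the causal region is left open. The stability proved here is a uniform bound on growth rates and does not imply relaxation to equilibrium. Results 1 and 2 are pointwise and hold in any background metric, but we have stated Result 3 only in flat space, whereas Ref. [11] includes dynamical gravity. Finally, heat flow and charge diffusion change the block structure of Eq. (3) and require a separate analysis.

## Appendix A: Matrix elements in Eq. (3)

Let $\hat e_a^\mu$ be the spatial axes carried to the rest frame of $u^\mu$ by a pure boost, and write $\pi^{\mu\nu}=\sum_{a,b}\pi_{ab}\hat e_a^\mu\hat e_b^\nu$. The independent fields are $U=(\epsilon,n_B,\Pi,\pi_{ab},u^i)$. The matrix $J$ maps a variation $\delta U$ to $(\phi,w)$, where

$$\phi=(\phi_\epsilon,\phi_n,\phi_\Pi,\phi_\pi)=(\delta\epsilon,\ \delta n_B,\ \delta\Pi,\ \hat e_{a\mu}\hat e_{b\nu}\delta\pi^{\mu\nu}),\qquad w_a=\hat e_{a\mu}\delta u^\mu .$$

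The map $\delta u^i\mapsto w$ is invertible. The matrix $\phi_\pi$ is symmetric and traceless, and it differs from $\delta\pi_{ab}$ by a term linear in $\delta u^i$. Hence $J$ is block triangular and invertible.

The conservation laws read

$$\begin{gathered}
D\epsilon+\rho\theta+\pi^{\mu\nu}\sigma_{\mu\nu}=0,\qquad Dn_B+n_B\theta=0,\\
(\rho\Delta^\mu_\nu+\pi^\mu_\nu)Du^\nu+\nabla^\mu(P+\Pi)+\Delta^\mu_\nu\nabla_\lambda\pi^{\lambda\nu}=0 .
\end{gathered}$$

We project these equations and Eq. (2) on the $\hat e_a$, and replace $D\to\Omega$ and $\nabla\to k$. Then

$$\theta\to k\cdot w,\qquad\sigma\to\tfrac12(kw^T+wk^T)-\tfrac13k\cdot w,\qquad\omega\to\tfrac12(kw^T-wk^T).$$

This gives Eq. (3) with

$$\Gamma(k)w=\begin{pmatrix}\rho\theta+k\cdot\pi w\\ n_B\theta\\ [(\zeta+\delta_{\Pi\Pi}\Pi)\theta+\lambda_{\Pi\pi}\,k\cdot\pi w]/\tau_\Pi\\ 2G\sigma+\frac{\delta_{\pi\pi}}{\tau_\pi}\pi\theta+\frac{\tau_{\pi\pi}}{\tau_\pi}\big[\frac12(\pi\sigma+\sigma\pi)-\frac13k\cdot\pi w\big]+\kappa(\pi\omega-\omega\pi)\end{pmatrix},$$

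$$\Theta(k)\phi=R^{-1}\big[k\,(P_\epsilon\phi_\epsilon+P_n\phi_n+\phi_\Pi)+\phi_\pi k\big].$$

For $k=n$, the contractions needed in $\Theta\Gamma$ are

$$\begin{aligned}
2\sigma n&=(1+\tfrac13nn^T)w,\\
\big[\tfrac12(\pi\sigma+\sigma\pi)-\tfrac13n\cdot\pi w\big]n&=\big[\tfrac14(q+\pi)-\tfrac1{12}(\pi nn^T+nn^T\pi)\big]w,\\
(\pi\omega-\omega\pi)n&=\tfrac12\big[q-\pi+\pi nn^T-nn^T\pi\big]w .
\end{aligned}$$

Collecting terms yields Eqs. (4) and (5).

## References

[1] W. Israel and J. M. Stewart, Ann. Phys. **118**, 341 (1979).

[2] B. Betz, D. Henkel and D. H. Rischke, Prog. Part. Nucl. Phys. **62**, 556 (2009); G. S. Denicol, H. Niemi, E. Molnár and D. H. Rischke, Phys. Rev. D **85**, 114047 (2012).

[3] W. A. Hiscock and L. Lindblom, Ann. Phys. **151**, 466 (1983).

[4] G. S. Denicol, T. Kodama, T. Koide and Ph. Mota, J. Phys. G **35**, 115102 (2008).

[5] S. Pu, *Relativistic fluid dynamics in heavy ion collisions*, PhD thesis, arXiv:1108.5828, Chap. 3; S. Pu, T. Koide and D. H. Rischke, Phys. Rev. D **81**, 114039 (2010).

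[6] F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. X **12**, 021044 (2022); L. Gavassino, Phys. Rev. X **12**, 041001 (2022).

[7] F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. Lett. **122**, 221602 (2019).

[8] F. S. Bemfica, M. M. Disconzi, V. Hoang, J. Noronha and M. Radosz, Phys. Rev. Lett. **126**, 222301 (2021), arXiv:2005.11632.

[9] C. Plumberg et al., *Causality violations in realistic simulations of heavy-ion collisions*, arXiv:2103.15889.

[10] I. Cordeiro, F. S. Bemfica, E. Speranza and J. Noronha, *Nonlinear causality and strong hyperbolicity of baryon-rich Israel-Stewart hydrodynamics*, arXiv:2510.01512.

[11] I. Cordeiro, E. Speranza, F. S. Bemfica, M. M. Disconzi and J. Noronha, *Nonlinear causality and strong hyperbolicity of Einstein-Israel-Stewart theories of transient relativistic fluid dynamics*, arXiv:2607.05639.

[12] K. Yoshida, S. Zhao and T. Hirano, arXiv:2608.01900.

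[13] L. Gavassino, H. Hirvonen, J.-F. Paquet, M. Singh and G. S. Rocha, arXiv:2508.04918.

[14] J. K. Knowles and E. Sternberg, Arch. Ration. Mech. Anal. **63**, 321 (1976).

[15] H. J. Fell, Pacific J. Math. **89**, 43 (1980); J.-P. Dedieu, J. Pure Appl. Algebra **81**, 269 (1992); M. Chudnovsky and P. Seymour, J. Combin. Theory B **97**, 350 (2007).

[16] L. Gårding, J. Math. Mech. **8**, 957 (1959); J. Renegar, Found. Comput. Math. **6**, 59 (2006).

[17] G. Métivier, J. Éc. polytech. Math. **1**, 39 (2014).

[18] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE* (Birkhäuser, 1991), Sec. 5.2; G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems* (Edizioni della Normale, 2008), Chap. 7.
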